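\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\e{\mathrm{e}}
\def\di{\mathrm{d}}
\def\osc{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle_\mu}

\begin{document}

\title{Law of large numbers for random walks in dynamic random
environments: cone-mixing without uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z$ whose jump rates are local functions of an
interacting particle system in equilibrium. Avena, den Hollander and Redig proved
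that such a walk has an a.s.\ constant speed when the system is cone-mixing, i.e.,
when far away space-time cones forget the initial configuration uniformly. We show
that the uniformity can be dropped for all systems with a finite speed of
propagation, in particular for all finite-range systems. It suffices that the
initial configuration and the cone are strongly mixing in the sense of Rosenblatt.
No rate of mixing is required, and correlations may decay arbitrarily slowly.

The proof uses neither regeneration times nor a renormalization of probabilities.
It rests on a square-function estimate, which shows that a path that cannot see
the future spends little time in rare regions of the environment.
\end{abstract}

\section{Introduction and main result}
\label{S1}

Section~\ref{S1} describes the model, introduces a non-uniform version of
cone-mixing, states the law of large numbers (LLN) under this condition, and
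compares it with earlier work. Section~\ref{S2} contains the proof.
Appendix~\ref{appA} lists environments to which the result applies, including one
whose correlations decay more slowly than any prescribed rate.

\subsection{Model}
\label{S1.1}

Let $\Sigma$ be a Polish space, for instance $\Sigma=\{0,1\}$, and put
$\Omega=\Sigma^\Z$. The spatial shifts act on $\Omega$ by
$(\tau_x\eta)(y)=\eta(x+y)$. The environment is a Markov process $\xi=(\xi_t)$ on
$\Omega$ with c\`adl\`ag paths. We write $P^\eta$ for its law when $\xi_0=\eta$,
and $S(t)F(\eta)=E^\eta[F(\xi_t)]$ for its semigroup on bounded measurable
functions. We fix a probability measure $\mu$ on $\Omega$ and assume that
\begin{equation}\label{inv}
\begin{gathered}
\text{the dynamics commutes with the shifts, and}\\
\mu \text{ is invariant under both the dynamics and the shifts.}
\end{gathered}
\end{equation}
We denote by $P^\mu$ the law of the stationary process $(\xi_t)_{t\in\R}$ with
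marginal $\mu$, and by $\av{F}$ the mean of $F$ under $\mu$.

\begin{definition}\label{FS}
The process $\xi$ has a finite speed of propagation if there is a
$c_0\in[1,\infty)$ with the following property. Whenever $W\geq0$, $t\geq1$ and
$\eta,\eta'$ agree on $[-W-c_0t,W+c_0t]$, the laws $P^\eta$ and $P^{\eta'}$ can be
coupled so that the two processes agree on $[-W,W]\times[0,t]$ with probability at
least $1-c_0\e^{-t}$.
\end{definition}

\noindent
Every finite-range interacting particle system has this property
(Appendix~\ref{A.1}).

Fix $\ell\in\N$ and bounded measurable functions
$r(k,\cdot)\colon\Omega\to[0,\infty)$, $0<|k|\leq\ell$, that depend only on the
sites in $[-\ell,\ell]$. Given $\xi$, the random walk $X=(X_t)_{t\geq0}$ jumps
\begin{equation}
x\to x+k\quad\text{at rate}\quad r(k,\tau_x\xi_t).
\end{equation}
We assume that
\begin{equation}\label{ell}
\text{either}\quad r(k,\cdot)\equiv0\ \text{ for all } |k|\geq2,
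\qquad\text{or}\quad \inf_{\eta\in\Omega}r(1,\eta)>0.
\end{equation}
So nearest-neighbor walks need not be elliptic. The joint (annealed) law of $\xi$
and $X$ is denoted by $\P_{\mu,0}$ when $\xi$ has law $P^\mu$ and $X_0=0$, and by
$\P_{\eta,x}$ when $\xi_0=\eta$ and $X_0=x$. The model of Avena, den Hollander and
Redig~\cite{AHR} is the nearest-neighbor case with $\Sigma=\{0,1\}$ in which the
rates to the right and to the left are interchanged when $\eta(0)$ is flipped.

\subsection{Non-uniform cone-mixing and law of large numbers}
\label{S1.2}

For $\theta\in(0,\frac12\pi)$ and $t\geq0$, put
\begin{equation}
\begin{gathered}
C_t^\theta=\{(x,s)\in\Z\times[t,\infty)\colon\,|x|\leq(s-t)\tan\theta\},\\
\cF_t^\theta=\sigma\{\xi_s(x)\colon\,(x,s)\in C_t^\theta\},\qquad
\cF_0=\sigma\{\xi_0\}.
\end{gathered}
\end{equation}
In \cite{AHR} the law $P^\mu$ is called \emph{cone-mixing} if, for every $\theta$,
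\begin{equation}\label{phi}
\lim_{t\to\infty}\ \sup_{A\in\cF_0,\,B\in\cF_t^\theta,\,P^\mu(A)>0}
\big|P^\mu(B\mid A)-P^\mu(B)\big|=0.
\end{equation}
This is a $\phi$-mixing condition. We replace it by its $\alpha$-mixing
counterpart.

\begin{definition}\label{alpha}
The law $P^\mu$ is $\alpha$-cone-mixing if
$\lim_{t\to\infty}\alpha_\theta(t)=0$ for every $\theta\in(0,\frac12\pi)$, where
\begin{equation}
\alpha_\theta(t)=\sup_{A\in\cF_0,\,B\in\cF_t^\theta}
\big|P^\mu(A\cap B)-P^\mu(A)P^\mu(B)\big|.
\end{equation}
\end{definition}

\noindent
Equivalently,
\begin{equation}\label{mean}
\alpha_\theta(t)=\tfrac12\sup_{B\in\cF_t^\theta}
\int_\Omega|P^\eta(B)-P^\mu(B)|\,\mu(\di\eta).
\end{equation}
Condition \eqref{phi} has an essential supremum over $\eta$ in place of this
integral.

\begin{theorem}\label{LLN}
Assume \eqref{inv} and \eqref{ell}, and suppose that $\xi$ has a finite speed of
propagation. If $P^\mu$ is $\alpha$-cone-mixing, then there is a $v\in\R$ such that
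\begin{equation}
\lim_{t\to\infty}X_t/t=v\qquad\P_{\mu,0}\text{-a.s.}
\end{equation}
\end{theorem}

\noindent
In particular, the LLN holds for every finite-range interacting particle system
with an $\alpha$-cone-mixing translation invariant equilibrium.

\subsection{Discussion and outline}
\label{S1.3}

The known LLN's that are closest to ours fall into three groups.

(1) \emph{Uniform mixing.} The LLN under \eqref{phi} was obtained in \cite{AHR}
with the regeneration method of Comets and Zeitouni~\cite{CZ}. It needs no rate of
mixing, but its authors point to the uniformity in \eqref{phi} as a weakness.
Non-elliptic walks were treated by den Hollander, dos Santos and
Sidoravicius~\cite{HSS}, and a uniform coupling condition was used by Redig and
V\"ollering~\cite{RV}. Bethuelsen and V\"ollering~\cite{BV1,BV2} weakened
\eqref{phi} by taking the supremum only over those past events $A$ that a walk can
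observe. Their condition is still uniform over such events, however unlikely these
are.

(2) \emph{Non-uniform mixing with a rate.} Blondel, Hil\'ario and
Teixeira~\cite{BHT} proved the LLN for nearest-neighbor walks on $\Z$ when
covariances between space-time boxes of size $r$ at time distance $r$ are
$O(r^{-a})$ with $a>8$. Allasia~\cite{Al} extended this to uniformly elliptic walks
with bounded steps, for $a>11$. Ergodicity alone is not enough
\cite[Section 9]{BHT}.

(3) \emph{Conservative systems.} These are handled by exploiting monotonicity in
the particle density; see Hil\'ario, Kious and Teixeira~\cite{HKT} and
Conchon-Kerjan and Palaniappan~\cite{CP}.

Theorem~\ref{LLN} asks for neither uniformity nor a rate. For systems with a finite
speed of propagation it contains the LLN of \cite{AHR}, and it also covers systems
with a spectral gap and the supercritical contact process, which were the main
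examples in \cite{BHT}. The environment in Appendix~\ref{A.3} is not cone-mixing
and can be made to violate any given decay condition on covariances.

The theorem has limitations. Finite speed of propagation is an extra hypothesis,
which excludes some long-range systems allowed in \cite{AHR}, and the results in
\cite{BHT,Al} do not need the Markov property. We do not know whether the LLN holds
in every stationary $\alpha$-cone-mixing environment, nor whether
Theorem~\ref{LLN} holds in higher dimensions. The symmetric exclusion process is not
$\alpha$-cone-mixing and remains outside its scope.

The idea of the proof is as follows. On a large time scale $N$, the expected speed
of the walk is bounded by a deterministic number, except in rare regions. The
difficulty is that the walk may be attracted to these regions, at any scale
$2^jN$. We view the walk as a player who tries to be in a rare region at a given
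time. The player announces a target site in advance and pays a quadratic penalty
each time he revises it. A path with bounded speed is nearly straight at most
scales, so the total penalty is small. The player's gain at each scale is quadratic
in the gradient of his value function. The gradients at all scales fit into one
cone, and the sum of their squares is bounded in $L^2$. A single application of
mixing therefore controls all scales at once, which is why no rate is needed.

The strategy of introducing an upper and a lower speed and proving them equal is
taken from \cite{BHT}. The use of ellipticity to merge walks that cross is taken
from \cite{Al}. The sup-convolution in Section~\ref{S2.2} is the Hopf--Lax formula,
the duality argument in Section~\ref{S2.4} is the one behind Stein's
inequality~\cite{St}, and the bound on second differences in Section~\ref{S2.5} is
a classical square-function estimate (cf.\ Dorronsoro~\cite{Do}).

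\section{Proof of Theorem~\ref{LLN}}
\label{S2}

The proof has seven steps. Section~\ref{S2.1} collects preliminaries.
Section~\ref{S2.2} studies one revision of the target, and Section~\ref{S2.3}
iterates it to define the value functions. In Section~\ref{S2.4} we use mixing to
show that the total gain is small. In Section~\ref{S2.5} we deduce that the walk
spends little time in rare regions. In Section~\ref{S2.6} this gives an upper speed
and, by symmetry, a lower speed. In Section~\ref{S2.7} we show that they coincide.

\subsection{Preliminaries}
\label{S2.1}

Fix $\Lambda\geq1$ with $\sum_kr(k,\cdot)\leq\Lambda$, and put $L=\ell\Lambda$. We
construct $X$ from a Poisson process $\Pi$ of rate $\Lambda$ and i.i.d.\ uniform
variables, all independent of $\xi$. At each ring of $\Pi$, the walk at $x$ takes
the step $k$ with probability $r(k,\tau_x\xi_t)/\Lambda$, and otherwise stays put.
Thus $|X_t-X_s|\leq\ell(\Pi_t-\Pi_s)$ for $s\leq t$. Let $\cH_t$ be the
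$\sigma$-field generated by $\xi$ and the walk up to time $t$, and put
$\zeta_t=\tau_{X_t}\xi_t$. The process $\xi$ is Markov with respect to $(\cH_t)$.

Constants $C$ depend only on $\ell,\Lambda,c_0$. Constants $C_\lambda$ may also
depend on the parameter $\lambda$ introduced below. The norm $\|\cdot\|_p$ is that
of $L^p(\mu)$ or $L^p(P^\mu)$.

We use three classical inequalities.
\begin{itemize}
\item \emph{Davydov's inequality}~\cite{Da}: if $U$ is $\cF_0$-measurable and $Z$
is $\cF_t^\theta$-measurable, then
$|\mathrm{Cov}(U,Z)|\leq C\alpha_\theta(t)^{1/2}\|U\|_4\|Z\|_4$. For centered $Z$
and $U=E^\mu[Z\mid\cF_0]$ this gives
\begin{equation}\label{Dav}
\big\|E^\mu[Z\mid\cF_0]\big\|_2^2\leq C\,\alpha_\theta(t)^{1/2}\,\|Z\|_4^2.
\end{equation}
\item \emph{The dominated ergodic theorem} \cite[Chapters 1 and 6]{Kr}: for a
measure-preserving action of $\Z^2$, the supremum of the averages of $|U|$ over
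centered squares has $L^2$-norm at most $C\|U\|_2$. For one-sided averages under a
single transformation the constant is $2$.
\item \emph{Burkholder's inequality}~\cite{Bu}: martingale differences $D_i$
satisfy $\E(\sum_iD_i)^4\leq C\,\E(\sum_iD_i^2)^2$.
\end{itemize}
By the Markov property and \eqref{mean}, an event of the past is asymptotically
independent of the forward time shifts of any event involving finitely many
coordinates. Hence the time shift by any $N>0$ is mixing, and so ergodic, under
$P^\mu$.

For a function $F$ on $\Omega$, put
\[
\nabla F=F\circ\tau_1-F,\qquad
\osc_W(F)=\sup\{|F(\eta)-F(\eta')|\colon\,\eta=\eta'\text{ on }[-W,W]\}.
\]
Then $F$ is $\mu$-a.s.\ within $\osc_W(F)$ of its conditional expectation given the
sites in $[-W,W]$. If $0\leq F\leq1$, then Definition~\ref{FS} gives
\begin{equation}\label{light}
\osc_{W+c_0t}(S(u)F)\leq\osc_W(F)+c_0\e^{-t},\qquad t\geq1,\ 0\leq u\leq t.
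\end{equation}

For $N\in\N$, let $V_N(\eta)=\E_{\eta,0}[X_N]/N$ be the expected speed over time
$N$. Note that $|V_N|\leq L$.

\begin{lemma}\label{Vlocal}
There is a constant $c_1$ such that $\osc_{c_1t}(V_N)\leq c_1\e^{-t}$ for all
$t\geq N\geq1$.
\end{lemma}

\begin{proof}
Put $W=\ell+16Lt$, and let $\eta=\eta'$ on $[-W-2c_0t,W+2c_0t]$. Couple the
environments as in Definition~\ref{FS} for time $2t$, and use the same clock and
uniform variables for the two walks. They agree up to time $N$ unless the coupling
fails or $\Pi_t>16\Lambda t$. This has probability at most $(c_0+1)\e^{-2t}$. Since
$\E(\ell\Pi_N/N)^2\leq2L^2$, the claim follows by Cauchy--Schwarz.
\end{proof}

We call $f\colon\Omega\to[0,1]$ \emph{$N$-local} if it is measurable and
$\osc_{c_1t}(f)\leq c_1\e^{-t}$ for all $t\geq N$.

\subsection{Revising the target}
\label{S2.2}

Fix $\lambda\in(0,1)$. For $n\in\N$ and measurable $F\colon\Omega\to[0,1]$, define
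\begin{equation}
Q_nF=\max_{y\in\Z}\big[F\circ\tau_y-\lambda y^2/n^2\big].
\end{equation}
Then $F\leq Q_nF\leq1$, and every maximizer satisfies $|y|\leq n/\sqrt\lambda$. The
next lemma bounds the gain $Q_nF-F$ from above by the squared gradient of $F$, and
from below by the squared gradient of $Q_nF$.

\begin{lemma}\label{HL}
Put $G=Q_nF-F$ and $h=n\nabla Q_nF$. Then
\begin{equation}\label{HL1}
\av{G}\leq\frac2\lambda\,\|n\nabla F\|_2^2,
\end{equation}
and, for every $\eta\in\Omega$,
\begin{equation}\label{HL2}
\frac1n\sum_{x=0}^{n-1}h(\tau_x\eta)^2
\leq\frac{64}{n}\sum_{|z|\leq2n/\sqrt\lambda}G(\tau_z\eta)+\frac{40}{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\lambda/n^2$ and $M=\sup_{y\neq0}|F\circ\tau_y-F|/|y|$. Then
$G\leq\sup_y(M|y|-ay^2)\leq M^2/4a$. The dominated ergodic theorem, applied to
$|\nabla F|$ in both directions, gives $\|M\|_2^2\leq8\|\nabla F\|_2^2$. This
proves \eqref{HL1}.

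To prove \eqref{HL2}, write $\varphi(x)=F(\tau_x\eta)$ and
$\psi(x)=Q_nF(\tau_x\eta)$. Let $y(x)$ maximize $\varphi(y)-a(y-x)^2$, and put
$d(x)=|y(x)-x|$. Adding the optimality inequalities at $x$ and $x'$ shows that
$(x'-x)(y(x')-y(x))\geq0$, so $y(\cdot)$ is non-decreasing. Using $y(x)$ as a
competitor at $x+1$, and $y(x+1)$ as a competitor at $x$, we get
\begin{equation}\label{grad}
(\psi(x+1)-\psi(x))^2\leq a^2(2d(x)+1)^2+a^2(2d(x+1)+1)^2.
\end{equation}
Let $y=y(x)$ and $z=z(x)=\lfloor(x+y)/2\rfloor$. We have
$\psi(z)\geq\varphi(y)-a(y-z)^2$ and, by the optimality of $y$,
$\varphi(z)\leq\varphi(y)-a(y-x)^2+a(z-x)^2$. Hence
\[
G(\tau_z\eta)=\psi(z)-\varphi(z)\geq2a(y-z)(z-x)\geq\tfrac12a\,(d(x)^2-1),
\]
so that $(2d(x)+1)^2\leq16\,G(\tau_{z(x)}\eta)/a+10$. Because $x+y(x)$ is strictly
increasing, the map $x\mapsto z(x)$ is at most two-to-one. Moreover,
$|z(x)|\leq2n/\sqrt\lambda$ for $0\leq x\leq n$. Summing \eqref{grad}, we obtain
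\[
\sum_{x=0}^{n-1}(\psi(x+1)-\psi(x))^2
\leq64a\sum_{|z|\leq2n/\sqrt\lambda}G(\tau_z\eta)+20a^2(n+1).
\]
Multiply by $n$ to get \eqref{HL2}.
\end{proof}

\subsection{Value functions}
\label{S2.3}

Fix $N\in\N$ and an $N$-local function $f$. For $j\geq0$, put $n_j=2^jN$ and
$t_j=n_j-N$, so that $t_{j+1}-t_j=n_j$. Define
\begin{equation}\label{rec}
F_0=f,\qquad\widehat F_j=Q_{n_j}F_j,\qquad F_{j+1}=S(n_j)\widehat F_j,
\end{equation}
and
\[
G_j=\widehat F_j-F_j,\qquad h_j=n_j\nabla\widehat F_j.
\]
The functions $F_j$, $\widehat F_j$ and $G_j$ take values in $[0,1]$. Since
$\av{F_{j+1}}=\av{\widehat F_j}$, we have
\begin{equation}\label{kappa}
\kappa:=\sup_j\,\av{\widehat F_j}=\av{\widehat F_0}+\sum_{j\geq1}\av{G_j}\leq1,
\qquad\sum_{j\geq0}\av{G_j}\leq1.
\end{equation}

\begin{lemma}\label{Carl}
Put $\Gamma_j=G_j(\xi_{-t_j})$ and $Y^*=\sup_j\widehat F_j(\xi_{-t_j})$. Then
\begin{equation}
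\Big\|\sum_{j\geq0}\Gamma_j\Big\|_2^2\leq2,\qquad E^\mu[Y^*]\leq2\sqrt\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_j=F_j(\xi_{-t_j})$ and $\mathcal G_j=\sigma\{\xi_s\colon s\leq-t_j\}$. By
\eqref{rec}, $Y_{j+1}=E^\mu[Y_j+\Gamma_j\mid\mathcal G_{j+1}]$. Iteration gives
$E^\mu[\sum_{i<j}\Gamma_i\mid\mathcal G_j]\leq Y_j$. Since $\Gamma_j$ is
$\mathcal G_j$-measurable and $\Gamma_j+Y_j\leq1$,
\[
\Big\|\sum_j\Gamma_j\Big\|_2^2
\leq2\sum_jE^\mu\Big[\Gamma_j\sum_{i\leq j}\Gamma_i\Big]
\leq2\sum_j\av{G_j}\leq2.
\]
Next, $\widehat F_j(\xi_{-t_j})=Y_j+\Gamma_j$, read in the order
$j=J,J-1,\dots,0$, is a non-negative supermartingale with initial mean at most
$\kappa$. Hence $P^\mu(Y^*>u)\leq\kappa/u\wedge1$. Integrate over $u\in(0,1)$.
\end{proof}

\begin{lemma}\label{Flocal}
With $R=2c_1+3c_0+2/\sqrt\lambda$, we have
$\osc_{Rn_j}(\widehat F_j)\leq Cn_j^{-2}$ for all $j\geq0$.
\end{lemma}

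\begin{proof}
Start from the $N$-locality of $f$ with $t=N+\sqrt{n_j}$. Each $Q_{n_i}$, $i\leq j$,
increases the radius by $n_i/\sqrt\lambda$ and adds no error. For each $S(n_i)$,
$i<j$, apply \eqref{light} with $t=n_i+\sqrt{n_j}$. Since $j\leq2\sqrt{n_j}$, the
final radius is at most
\[
c_1(N+\sqrt{n_j})+2n_j/\sqrt\lambda+c_0(n_j+j\sqrt{n_j})\leq Rn_j,
\]
and the total error is at most $(c_1+jc_0)\e^{-\sqrt{n_j}}\leq Cn_j^{-2}$.
\end{proof}

\subsection{The total gain is small}
\label{S2.4}

\begin{proposition}\label{gain}
For every $\lambda\in(0,1)$ there are $\theta\in(0,\frac12\pi)$ and
$C_\lambda<\infty$ such that, for all $N$ and all $N$-local $f$,
\begin{equation}
\kappa\leq\av{Q_Nf}+C_\lambda\big(\alpha_\theta(N/4)^{1/2}+N^{-2}\big).
\end{equation}
\end{proposition}

\begin{proof}
The semigroup commutes with the shifts, so $n_{j+1}\nabla F_{j+1}=2S(n_j)h_j$. By
\eqref{HL1} and \eqref{kappa},
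\begin{equation}\label{g1}
\kappa\leq\av{Q_Nf}+\frac8\lambda\sum_{j\geq0}\|S(n_j)h_j\|_2^2.
\end{equation}
Let $h_j'$ be the conditional expectation of $h_j$ under $\mu$ given the sites in
$[-(R+1)n_j,(R+1)n_j]$. Then $\av{h_j'}=\av{h_j}=0$, and by Lemma~\ref{Flocal},
\begin{equation}\label{g2}
|h_j-h_j'|\leq C/n_j\qquad\mu\text{-a.s.}
\end{equation}

We place all scales in one cone. Fix $J$, let
\[
B_j=\{(x,t)\in\Z^2\colon\,0\leq x<n_j,\ n_j/2<t\leq n_j\},
\]
and, for signs $\varepsilon_{j,x,t}\in\{-1,1\}$, put
\[
Z=\sum_{j\leq J}\frac1{|B_j|^{1/2}}\sum_{(x,t)\in B_j}
\varepsilon_{j,x,t}\,h_j'(\tau_x\xi_t),\qquad
H=\sum_{j\leq J}\frac1{|B_j|}\sum_{(x,t)\in B_j}h_j'(\tau_x\xi_t)^2.
\]
The $j$-th term of $Z$ depends on sites in $[-(R+2)n_j,(R+2)n_j]$ at times larger
than $N/4+n_j/4$. So $Z$ is centered and $\cF_{N/4}^\theta$-measurable, with
$\tan\theta=4(R+2)$. Apply \eqref{Dav} to $Z$ and average over independent fair
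signs. The left-hand side becomes
\[
\sum_{j\leq J}\frac1{|B_j|}\sum_{(x,t)\in B_j}\|S(t)h_j'\|_2^2
\geq\sum_{j\leq J}\|S(n_j)h_j'\|_2^2,
\]
because $S$ is a contraction semigroup on $L^2(\mu)$. On the right-hand side, the
average of $Z^4$ over the signs is at most $3H^2$. With Jensen's inequality we get
\begin{equation}\label{g3}
\sum_{j\leq J}\|S(n_j)h_j'\|_2^2\leq C\,\alpha_\theta(N/4)^{1/2}\,\|H\|_2.
\end{equation}

It remains to bound $\|H\|_2$ uniformly in $J$, $N$ and $f$. Let $A_j$ be the
operator that averages a random variable over the space-time shifts by the points of
$\Z^2\cap[-2n_j/\sqrt\lambda,2n_j/\sqrt\lambda]^2$. It is self-adjoint on
$L^2(P^\mu)$. The variable $G_j(\tau_z\xi_t)$ is the shift of $\Gamma_j$ by
$(z,t+t_j)$, and $0\leq t+t_j\leq2n_j$ for $0\leq t\leq n_j$. Hence \eqref{HL2} and
\eqref{g2} give
\[
H\leq C_\lambda\sum_{j\leq J}A_j\Gamma_j+C\qquad P^\mu\text{-a.s.}
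\]
For any $U\geq0$ with $\|U\|_2=1$, the dominated ergodic theorem and
Lemma~\ref{Carl} yield
\[
E^\mu\Big[U\sum_jA_j\Gamma_j\Big]=E^\mu\Big[\sum_j(A_jU)\,\Gamma_j\Big]
\leq\Big\|\sup_jA_jU\Big\|_2\,\Big\|\sum_j\Gamma_j\Big\|_2\leq C.
\]
Therefore $\|H\|_2\leq C_\lambda$. Let $J\to\infty$ in \eqref{g3} and combine with
\eqref{g1} and \eqref{g2}.
\end{proof}

\subsection{The walk avoids rare regions}
\label{S2.5}

From now on we also allow the starting point $X_0$ to be a function of $\xi_0$. In
that case $\P$ and $\E$ refer to the joint law, with $\xi$ distributed as $P^\mu$.

\begin{proposition}\label{avoid}
Let $\lambda$, $N$, $f$ and $\kappa$ be as above.
\begin{itemize}
\item[(a)] $\P_{\mu,0}$-a.s.,
\[
\limsup_{k\to\infty}\frac1k\sum_{s=0}^{k-1}f(\zeta_{sN})\leq C(\sqrt\kappa+\lambda).
\]
\item[(b)] For every $k\in\N$ and every $\cF_0$-measurable $X_0$ with
$|X_0|\leq2kN$,
\[
\frac1k\sum_{s=0}^{k-1}\E[f(\zeta_{sN})]\leq C(\kappa+\lambda^{1/3})+\frac1k.
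\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{1. A pathwise inequality.} Write $\eta_i=\xi_{iN}$ and $x_i=X_{iN}$ for
$i\geq0$, and put $x_i=x_0$ for $i<0$. Let $m_j=2^j-1$ and
$I_J=[2^J,2^{J+1})\cap\Z$. For $s\in I_J$, extrapolate the path linearly by setting
\[
y_j(s)=2x_{s-m_j}-x_{s-2m_j}\quad(0\leq j\leq J),\qquad y_{J+1}(s)=0.
\]
Then $y_0(s)=x_s$, and $y_j(s)$ is $\cH_{(s-m_j)N}$-measurable. For $j<J$, put
\[
D_j(s)=\widehat F_j(\tau_{y_{j+1}(s)}\eta_{s-m_j})
-F_{j+1}(\tau_{y_{j+1}(s)}\eta_{s-m_{j+1}}).
\]
This variable is $\cH_{(s-m_j)N}$-measurable and bounded by $1$. By \eqref{rec} and
the Markov property, its conditional mean given $\cH_{(s-m_{j+1})N}$ is zero. By the
definition of $Q_{n_j}$,
\[
F_j(\tau_y\eta)\leq\widehat F_j(\tau_{y'}\eta)+\lambda(y-y')^2/n_j^2.
\]
Use this with $y=y_j(s)$, $y'=y_{j+1}(s)$ and $\eta=\eta_{s-m_j}$, and sum over
$j\leq J$. We obtain
\begin{equation}\label{path}
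f(\zeta_{sN})\leq\widehat F_J(\eta_{s-m_J})+\sum_{j<J}D_j(s)+\lambda K(s),
\qquad K(s)=\sum_{j\leq J}\frac{(y_j(s)-y_{j+1}(s))^2}{n_j^2}.
\end{equation}

\medskip\noindent
\emph{2. The penalty.} Put $u_i=x_i-x_{i-1}$ for $1\leq i<2^{J+1}$, and $u_i=0$
otherwise. Let $U_J=2^{-J}N^{-2}\sum_iu_i^2$. We claim that
\begin{equation}\label{cost}
2^{-J}\sum_{s\in I_J}K(s)\leq C\big(U_J+x_0^2/n_J^2\big).
\end{equation}
The term $j=J$ in $K(s)$ obeys this bound because
$y_J(s)^2\leq C(x_0^2+2^J\sum_iu_i^2)$. For the other terms, put
\[
\delta_j(s)=x_s-y_j(s)=\sum_{i=0}^{m_j-1}(u_{s-i}-u_{s-m_j-i}).
\]
Since $\delta_0=0$ and $n_j\geq m_{j+1}N/2$, their sum is at most
$CN^{-2}\sum_{j=1}^J\delta_j(s)^2/m_j^2$. The map $u\mapsto\delta_j$ is a
convolution with symbol $(1-\e^{\mathrm i\omega m_j})^2/(1-\e^{\mathrm i\omega})$.
For $0<|\omega|\leq\pi$,
\[
\sum_{j\geq1}\frac{|1-\e^{\mathrm i\omega m_j}|^4}{m_j^2\,|1-\e^{\mathrm i\omega}|^2}
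\leq C\sum_{j\geq1}\min\big\{(m_j\omega)^2,(m_j\omega)^{-2}\big\}\leq C.
\]
So \eqref{cost} follows from Plancherel's theorem. The $|u_i|$ are dominated by the
i.i.d.\ variables $\ell(\Pi_{iN}-\Pi_{(i-1)N})$, and hence
\begin{equation}\label{UJ}
\E[U_J]\leq4L^2,\qquad\limsup_{J\to\infty}U_J\leq4L^2\quad\text{a.s.}
\end{equation}

\medskip\noindent
\emph{3. Proof of (b).} Take expectations in \eqref{path}. If $2^J>\lambda^{1/3}k$,
then $x_0^2/n_J^2\leq4\lambda^{-2/3}$. By \eqref{cost} and \eqref{UJ}, the average
of $\E[f(\zeta_{sN})]$ over $I_J$ is then at most $\kappa+C\lambda^{1/3}$. The
blocks $I_J$ that meet $[0,k)$ have total length at most $2k$. Those with
$2^J\leq\lambda^{1/3}k$, together with $s=0$, contain at most $2\lambda^{1/3}k+1$
indices. This proves (b).

\medskip\noindent
\emph{4. The martingale terms.} Now let $X_0=0$. We show that
\begin{equation}\label{mart}
\lim_{J\to\infty}2^{-J}\sum_{s\in I_J}\sum_{j<J}D_j(s)=0\qquad\text{a.s.}
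\end{equation}
Put $\Delta_j(y)=\widehat F_j(\tau_y\xi_{n_j})-F_{j+1}(\tau_y\xi_0)$ and
$p_j=E^\mu[\max_{0\leq y<n_j}\Delta_j(y)^2]$. By Cauchy--Schwarz,
\[
\max_{0\leq y<n_j}\Delta_j(y)^2
\leq2\Delta_j(0)^2+2n_j\sum_{y=0}^{n_j-1}(\Delta_j(y+1)-\Delta_j(y))^2.
\]
Since $\Delta_j(y)$ is $\widehat F_j(\tau_y\xi_{n_j})$ minus its conditional
expectation given $\cF_0$, it follows that
\[
p_j\leq2\big(\|\widehat F_j\|_2^2-\|F_{j+1}\|_2^2\big)+2\|h_j\|_2^2.
\]
We have $\|\widehat F_j\|_2^2\leq\|F_j\|_2^2+2\av{G_j}$, while \eqref{HL2} gives
$\|h_j\|_2^2\leq C_\lambda\av{G_j}+40n_j^{-2}$. Therefore $\sum_jp_j<\infty$ by
\eqref{kappa}.

For $s\in I_J$, put $D_j'(s)=D_j(s)1\{|y_{j+1}(s)|\leq12Ln_J\}$. Almost surely
$\ell\Pi_{2n_J}\leq4Ln_J$ for all large $J$, and then $D_j'(s)=D_j(s)$ for all
$s\in I_J$ and $j<J$. So it suffices to prove \eqref{mart} for $D'$. Let
$q=2^{J-j}$. Covering $[-12Ln_J,12Ln_J]$ by $Cq$ intervals of length $n_j$, we find
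that $\E[D_j'(s)^2]\leq Cqp_j$. As $s$ runs through a residue class modulo $2^j$ in
$I_J$, the $q$ variables $D_j'(s)$ are martingale differences bounded by $1$.
Burkholder's inequality, with sums over this class, gives
\[
\E\Big[\Big(\frac1q\sum_sD_j'(s)\Big)^4\Big]
\leq\frac C{q^3}\sum_s\E[D_j'(s)^2]\leq\frac{Cp_j}q.
\]
By Minkowski's inequality over the classes and over $j$, followed by H\"older's
inequality,
\[
\E\Big[\Big(2^{-J}\sum_{s\in I_J}\sum_{j<J}D_j'(s)\Big)^4\Big]
\leq C\Big(\sum_{j<J}(2^{j-J}p_j)^{1/4}\Big)^4
\leq C\sum_{j<J}2^{(j-J)/2}p_j.
\]
The right-hand side is summable in $J$, which proves \eqref{mart}.

\medskip\noindent
\emph{5. Proof of (a).} The term $\widehat F_J(\eta_{s-m_J})$ in \eqref{path} is at
most the time shift of $Y^*$ by $sN$. By Birkhoff's theorem and Lemma~\ref{Carl},
the limsup as $J\to\infty$ of its average over $I_J$ is a.s.\ at most
$2\sqrt\kappa$. Together with \eqref{cost}--\eqref{mart} this gives
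\[
\limsup_{J\to\infty}2^{-J}\sum_{s\in I_J}f(\zeta_{sN})\leq2\sqrt\kappa+C\lambda
\qquad\text{a.s.}
\]
Since $f\geq0$, passing from the blocks $I_J$ to $[0,k)$ costs at most a factor $2$.
\end{proof}

\subsection{Upper and lower speed}
\label{S2.6}

For $b\in(0,1]$, put
\begin{equation}
w_N(b)=\Big\langle\max_{|x|\leq bN}V_N\circ\tau_x\Big\rangle_\mu,\qquad
v^+=\inf_{b\in(0,1]}\ \liminf_{N\to\infty}w_N(b).
\end{equation}
Since $w_N(b)$ is non-decreasing in $b$, the infimum is the limit as
$b\downarrow0$. We first show that regions where $V_N$ is much larger than $w_N(b)$
are rare.

\begin{lemma}\label{gap}
For all $b\in(0,1]$ and $A<\infty$,
\begin{equation}
\lim_{N\to\infty}\Big\langle\max_{|x|\leq AN}
\big(V_N\circ\tau_x-w_N(b)-b\big)_+\Big\rangle_\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=bN/4L$ and $M=\max_{|x|\leq bN}V_N\circ\tau_x$, so that $\av{M}=w_N(b)$. The
mean displacement over a time interval of length $g$ is at most $bN/4$ in absolute
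value. Hence
\[
V_N(\tau_x\eta)\leq\frac1N\,\E_{\eta,x}[X_{N+g}-X_g]+\frac b2
=\E_{\eta,x}[V_N(\zeta_g)]+\frac b2.
\]
If $|x-z|\leq bN/2$ and $\Pi_g\leq2\Lambda g$, then $|X_g-z|\leq bN$, and so
$V_N(\zeta_g)\leq M(\tau_z\xi_g)$. The probability that $\Pi_g>2\Lambda g$ tends to
zero. For large $N$ we therefore have
\[
V_N(\tau_x\eta)\leq(S(g)M)(\tau_z\eta)+b
\qquad\text{for all }\eta\text{ and all }|x-z|\leq bN/2.
\]
The number of points $z$ needed to cover $[-AN,AN]$ is bounded in $N$. So it
suffices to show that $\|S(g)M-\av{M}\|_2\to0$. By Lemma~\ref{Vlocal}, $M$ is
$\mu$-a.s.\ within $c_1\e^{-N}$ of a function $M'$ of the sites in
$[-(c_1+1)N,(c_1+1)N]$, with $|M'|\leq L$. The variable $M'(\xi_g)$ is
$\cF_{g/2}^\theta$-measurable for $\tan\theta=8L(c_1+1)/b$. Now apply \eqref{Dav} to
$M'(\xi_g)-\av{M'}$.
\end{proof}

\begin{proposition}\label{upper}
{\rm(a)} $\limsup_{t\to\infty}X_t/t\leq v^+$ $\P_{\mu,0}$-a.s.\\
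{\rm(b)} Uniformly over $\cF_0$-measurable starting points with $|X_0|\leq T$,
\[
\lim_{T\to\infty}\E\Big[\Big(\frac{X_T-X_0}T-v^+\Big)_+\Big]=0.
\]
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1)$ and put $\lambda=\epsilon^3$. Choose $b\leq\epsilon$ such that
$w_N(b)\leq v^++\epsilon$ for infinitely many $N$. For such $N$, let
\[
f=\min\{1,(V_N-v^+-2\epsilon)_+\}.
\]
By Lemma~\ref{Vlocal}, $f$ is $N$-local. Since
$Q_Nf\leq\max_{|y|\leq N/\sqrt\lambda}f\circ\tau_y$, Lemma~\ref{gap} shows that
$\av{Q_Nf}\to0$ along these $N$. By Proposition~\ref{gain} and
$\alpha$-cone-mixing, we can therefore fix $N$ such that $\kappa\leq\epsilon^2$.

We have $V_N\leq v^++2\epsilon+2Lf$, and so
\[
\frac{X_{kN}-X_0}{kN}\leq v^++2\epsilon+\frac{2L}k\sum_{s=0}^{k-1}f(\zeta_{sN})
+\frac{M_k}{kN},
\]
where $M_k=X_{kN}-X_0-N\sum_{s<k}V_N(\zeta_{sN})$. This is a martingale whose
increments have second moments at most $2L^2N^2$. Hence $M_k/k\to0$ a.s., and in
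$L^1$ uniformly in the starting point. The displacement between times $kN$ and
$(k+1)N$ is at most $\ell(\Pi_{(k+1)N}-\Pi_{kN})$, which is $o(k)$ a.s.\ and in
$L^1$. By Proposition~\ref{avoid}, the limsup in (a) is at most $v^++C\epsilon$, and
the limsup of the expectation in (b) is at most $C\epsilon$. Let
$\epsilon\downarrow0$.
\end{proof}

So far we have not used \eqref{ell}, and the other hypotheses are invariant under
reflection of space. Hence the mirror image of Proposition~\ref{upper} holds with
\begin{equation}
v^-=\sup_{b\in(0,1]}\ \limsup_{N\to\infty}
\Big\langle\min_{|x|\leq bN}V_N\circ\tau_x\Big\rangle_\mu.
\end{equation}
In particular,
\begin{equation}\label{sandwich}
v^-\leq\liminf_{t\to\infty}X_t/t\leq\limsup_{t\to\infty}X_t/t\leq v^+
\qquad\P_{\mu,0}\text{-a.s.}
\end{equation}

\subsection{Equality of the two speeds}
\label{S2.7}

By \eqref{sandwich}, Theorem~\ref{LLN} follows from the next lemma.

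\begin{lemma}
$v^+=v^-$.
\end{lemma}

\begin{proof}
Suppose that $v^+-v^->6b$ for some $b\in(0,\frac12)$. Let $T\in\N$ and
$m=\lfloor bT\rfloor$. Start a walk $X$ from the leftmost maximizer of
$x\mapsto V_T(\tau_x\xi_0)$ on $[-2m,0]$. Start a second walk $X'$, in the same
environment, from the leftmost minimizer of this function on $[0,2m]$.

By shift invariance, $\E[X_T-X_0]/T=w_T(b)$, whose liminf as $T\to\infty$ is at
least $v^+$. Together with Proposition~\ref{upper}(b), this implies that
$(X_T-X_0)/T\to v^+$ in $L^1$. In the same way, $(X_T'-X_0')/T\to v^-$ in $L^1$.
Since $0\leq X_0'-X_0\leq4bT$, it follows that, under any coupling of the two walks,
\begin{equation}\label{apart}
\lim_{T\to\infty}\P\big(X_T-X_T'>bT,\ X_{T+1}-X_{T+1}'>bT\big)=1.
\end{equation}

Given $\xi$, let the walks move independently until they meet, and together
afterwards. Let $\chi$ be the first time at which $X\geq X'$. Before meeting, the
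walks a.s.\ never jump simultaneously. In the nearest-neighbor case they therefore
meet at time $\chi$. In the other case of \eqref{ell} we have
$0\leq X_\chi-X'_\chi<\ell$. The walks then meet if, within one unit of time, $X$
does not move and $X'$ takes exactly $X_\chi-X'_\chi$ steps, all equal to $+1$. With
$r_0=\inf_\eta r(1,\eta)$, this has conditional probability at least
$\e^{-2\Lambda}(r_0\wedge1)^\ell/\ell!$. In both cases there is a $p>0$, independent
of $T$, such that
\[
\P(X_{T+1}=X'_{T+1})\geq p\,\P(\chi\leq T)\geq p\,\P(X_T\geq X_T').
\]
This contradicts \eqref{apart}.
\end{proof}

\appendix

\section{Examples of $\alpha$-cone-mixing}
\label{appA}

We will twice use the following observation. Suppose that $\xi$ can be coupled with
a process $\xi'$ that is independent of $\xi_0$. Then
\begin{equation}\label{couple}
\alpha_\theta(t)\leq P\big(\xi\neq\xi'\text{ somewhere on }C_t^\theta\big).
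\end{equation}

\subsection{Finite-range systems}
\label{A.1}

Let $\Sigma$ be finite. Suppose that each transition changes only sites in an
interval of length $R_0$, at a bounded rate that depends only on the sites in that
interval. Build two copies of the system from the same graphical representation
(see Liggett~\cite{Li}). An interval on which they agree can only shrink when a
Poisson mark straddles one of its endpoints. This happens at a bounded rate, and the
endpoint then moves by at most $R_0$. The Poisson tail bound shows that
Definition~\ref{FS} holds for $c_0$ large enough.

\subsection{Spectral gap and the contact process}
\label{A.2}

Suppose that $\|S(t)F-\av{F}\|_2\leq\e^{-\gamma t}\|F\|_2$ for some $\gamma>0$ and
all $F$. For $B\in\cF_t^\theta$, the function $\eta\mapsto P^\eta(B)$ is of the form
$S(t)F$ with $0\leq F\leq1$. So \eqref{mean} gives
$\alpha_\theta(t)\leq\e^{-\gamma t}$. The East model is an example (see
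\cite{BHT}).

The supercritical contact process in its upper invariant measure is not cone-mixing
\cite[Appendix A.2]{AHR}, but it is $\alpha$-cone-mixing. Let $\xi'$ start from the
full configuration and use the same graphical representation as $\xi$. By duality,
$P(\xi_s(x)\neq\xi'_s(x))$ is the probability that the process started from one site
dies out at a finite time larger than $s$. This decays exponentially in $s$
\cite[Theorem I.2.30]{Li}. A discrepancy at $x$ at some time in $[k,k+1]$ persists
until time $k+1$ with a probability that is bounded away from zero. Summing over the
unit time intervals that meet the cone, we find that the right-hand side of
\eqref{couple} tends to zero.

\subsection{Arbitrarily slow decay of correlations}
\label{A.3}

Let $\Sigma=[0,\infty)$, and let $\pi$ be a measure on $\N$ with unbounded support
and $\sum_uu^2\pi(u)<\infty$. Take a Poisson process of points
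$(x,s,u)\in\Z\times\R\times\N$ whose intensity is the product of counting measure,
Lebesgue measure and $\pi$. Define
\[
\xi_t(y)=\sup\{(s+u-t)_+\colon\,(x,s,u)\text{ a point with }s\leq t,\ |x-y|\leq u\}.
\]
In words, each point occupies an interval of radius $u$ for a time $u$, and
$\xi_t(y)$ is the remaining occupation time at $y$. This is a stationary Markov
process satisfying \eqref{inv}. Two copies driven by the same points that initially
agree at a site agree there forever, so Definition~\ref{FS} holds.

Let $\xi'$ be built from the points with $s>0$ only. Then $\xi=\xi'$ on
$C_t^\theta$, unless there is a point with $t-u<s\leq0$ and
$|x|\leq u(1+\tan\theta)$. By \eqref{couple},
\[
\alpha_\theta(t)\leq(3+2\tan\theta)\sum_{u>t}u^2\pi(u)\to0.
\]
Thus Theorem~\ref{LLN} applies.

Put $m(t)=\sum_u(2u+1)(u-t)_+\pi(u)$ and $q=P^\mu(\xi_0(0)=0)=\e^{-m(0)}$. The event
$\{\xi_0(0)>t\}$ has positive probability and forces $\xi_t(0)>0$. So the supremum
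in \eqref{phi} is at least $q$ for all $t$, and the environment is not cone-mixing.
Moreover,
\[
\mathrm{Cov}\big(1\{\xi_0(0)=0\},1\{\xi_t(0)=0\}\big)=q^2(\e^{m(t)}-1)
\geq q^2\sum_{u>2t}u^2\pi(u).
\]
Given any function $\delta(t)\to0$, we can choose $\pi$ so that the right-hand side
exceeds $\delta(t)$ for all large $t$.

\end{document}
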